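# Summits and the Components of the Nilfibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over an algebraically closed field and $V$ a finite dimensional $G$ module. Let $Q$ be $G$ itself or, more generally, a closed subgroup lying between a parabolic subgroup and its derived group. The nilfibre $\mathscr N$ is the zero locus of the homogeneous $Q$ invariants of positive degree on $V$. For $Q=G$ it is Hilbert's nullcone, whose components of maximal dimension are given by an algorithm of Popov.

Here all the irreducible components of $\mathscr N$ are classified, for all such $G,V,Q$, in terms of roots and weights alone. They are in bijection with the local maxima, called summits, of an explicit integer valued function on a finite poset. The same function determines in which dimensions the components are connected to one another. In particular the answer does not depend on the characteristic.

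For $G$ simple of rank $r$ in characteristic zero, it follows that the nullcone of the simple module of highest weight $\omega$ has, up to bounded factors, $|\omega|^{r(r-1)}$ components. The components are also determined for any number of qubits, and for the adjoint action of a nice parabolic subgroup on its nilradical in every Lie type.

## 1. Introduction

The base field $k$ is algebraically closed. Its characteristic is arbitrary, except in Sections 5 and 7 where it is zero. A component of a variety means an irreducible component. A statement is cited by the number of the subsection containing it.

### 1.1. The Nilfibre

Suppose that an algebraic group $Q$ acts linearly on $V$. The nilfibre $\mathscr N$ is the set of common zeros of the homogeneous $Q$ invariants of positive degree. Fittouhi and Joseph [FJ, 1.1] raise the general problem of describing its components, and point out how seldom the answer is known.

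### 1.2. Adjoint Action

The case studied in [FJ] is that of the derived group of a parabolic subgroup of $SL(n)$ acting on its nilradical. To each "component tableau" they attach a span $\mathfrak u$ of root vectors. They show that $\overline{B.\mathfrak u}$ is a component, $B$ being a Borel subgroup, and that distinct tableaux give distinct components. That every component arises in this way is the subject of the preprint [Fi]. The construction is particular to type $A$.

### 1.3. Reductive Action

For a reductive group $G$ the problem goes back to Hilbert [Hi]. By the Hilbert–Mumford criterion, $\mathscr N$ is a finite union of irreducible sets $G.U$, where $U$ is the sum of the weight spaces in an open half space. The difficulty is to decide which of these sets coincide, and which lie inside others. Even a maximal $U$ need not give a component.

Hesselink [He] stratified $\mathscr N$. Popov [P1] found the strata and their dimensions from the roots and weights, and so obtained the components *of maximal dimension*. This leaves the remaining ones undetermined, and $\mathscr N$ can fail to be equidimensional already for ternary quartics [He].

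Complete answers are known for special classes. Kraft and Wallach [KW] treat many copies of a module, $\theta$-representations, and three and four qubits. Bürgin and Draisma [BD] treat tuples of matrices and bilinear forms. Popov [P2] counts the components for simple modules of simple groups with a free algebra of invariants. In a given module an inclusion $G.U\subset G.U'$ can be tested by the Bruhat decomposition and rank computations (cf. [KW]). We know of no earlier description of all the components by roots and weights which is valid for an arbitrary module.

### 1.4. Summits and Main Results

Take first $Q=G$. For $\lambda$ in the closed dominant chamber of real coweights, let $V^+(\lambda)$ be the sum of the weight spaces whose weights are positive on $\lambda$. Set $d(\lambda)=\dim G.V^+(\lambda)$. A *summit* is a connected component of a set $\{d\geq m\}$ on which $d$ is identically $m$.

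In Section 3 we prove that **$\lambda\mapsto G.V^+(\lambda)$ induces a bijection from the summits onto the components of $\mathscr N$.** We also show that the connected components of $\{d\ge m\}$ record which components are connected in dimension $m$.

In Section 4 we show that
$$d(\lambda)=\dim V^+(\lambda)+j,$$
where $j$ is the largest integer such that the $j$-th elementary symmetric function of the remaining weights is non-zero in the coinvariant algebra of the Weyl group. Thus the classification is purely combinatorial.

Both results are proved for every closed subgroup $Q$ between a parabolic subgroup and its derived group. The Bruhat order then enters, and the components have the form $\overline{B.\mathfrak u}$, as in [FJ].

In Section 5 we find the order of growth of the number of components for the simple modules of any simple group. For instance, for fixed $n$ the unstable forms of degree $e$ in $n$ variables have of the order of $e^{(n-1)(n-2)}$ components. Section 6 gives the components for $n$ qubits. Section 7 returns to the adjoint action and settles it for nice parabolic subgroups in all types.

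### 1.5. Comments

The convexity of the set of destabilizing directions is due to Mumford [MFK, Ch. 2] and was exploited by Kempf [K]. The new point is that it makes the property of being a component a *local* one, which can be read off from dimensions alone.

Adjoining highest weight vectors, as in 2.5, is the classical transfer principle. The Segre class computation in 4.1 is standard, and divided differences were applied to Kempf collapsings in [KS]. The behaviour of the Hesselink strata under change of characteristic was studied in [CP]. The lattice count in 5.3 is a variant of one in [BHPT].

We do not treat the adjoint action of a general parabolic subgroup, whose nilradical is not a $G$ module. Nor do we compute scheme-theoretic multiplicities.

## 2. Faces, Flags and Witnesses

### 2.1. Notation

Fix a connected reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $\Delta\supset\Delta^+$ be the roots and the roots of $B$. Let $W$ be the Weyl group, with length $\ell$, Bruhat order $\le$ and longest element $w_0$. Write $\dot w$ for a representative of $w$, and $X_w=\overline{B\dot wB}/B$.

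Let $E$ be the real span of the cocharacters of $T$, and $C\subset E$ the closed dominant chamber. For a $G$ module $M$ and $\lambda\in E$ set
$$M^+(\lambda)=\bigoplus_{\langle\mu,\lambda\rangle>0}M_\mu,\qquad M^{\ge}(\lambda)=\bigoplus_{\langle\mu,\lambda\rangle\ge0}M_\mu .$$
Both are $B$ stable if $\lambda\in C$. For a dominant weight $\chi$, let $L(\chi)$ be the simple module with highest weight vector $v_\chi$ of weight $\chi$.

### 2.2. Semi-invariants

Fix a finite dimensional $G$ module $V$ and a finite set $\Gamma$ of dominant weights, possibly empty. Call $f\in k[V]$ a semi-invariant of weight $\chi$ if $f(b^{-1}x)=\chi(b)f(x)$ for all $b\in B$, $x\in V$.

**Definition.** $\mathscr N$ is the zero locus of the homogeneous semi-invariants of positive degree whose weight lies in the monoid $\mathbb N\Gamma$.

This includes the nilfibres of 1.4. Indeed let $P\supset B$ be parabolic, with derived group $P'$, and let $P'\subset Q\subset P$. Since $P/Q$ is a torus, $k[V]^Q$ is spanned by homogeneous $P$ eigenvectors. Their weights are dominant characters of $P$ trivial on $Q$. Conversely a semi-invariant with such a weight is a $P$ eigenvector, because $P/B$ is complete. So we may take for $\Gamma$ a finite generating set of the monoid of these characters. For $Q=G$ we take $\Gamma=\emptyset$.

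### 2.3. The Poset

Consider the hyperplanes $\mu^\perp\subset E$, where $\mu\neq 0$ is a root, a weight of $V$, or an element of $W\Gamma$. This arrangement is $W$ stable. It partitions $E$ into relatively open rational cones, called faces.

Let $\mathscr F$ be the set of faces contained in $C$, with $F'\le F$ if $F'\subset\overline F$. The space $V^+(\lambda)$ depends only on the face $F$ containing $\lambda$, and is denoted by $V^+(F)$. If $F'\le F$, then $V^+(F')\subset V^+(F)$.

**Definition.** $\mathscr K$ is the set of pairs $(F,w)\in\mathscr F\times W$ such that every $\chi\in\Gamma$ is non-negative on $wF$. It is given the product order.

A subset of a poset is called connected if any two of its elements are joined, within it, by a sequence in which consecutive terms are comparable.

**Lemma.**

(i) Let $\chi$ be dominant, $\lambda\in C$ and $g\in B\dot wB$. Then $g^{-1}v_\chi\in L(\chi)^\ge(\lambda)$ if and only if $\langle\chi,w\lambda\rangle\ge0$.

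(ii) If $(F,w)\in\mathscr K$ and $(F',w')\le(F,w)$, then $(F',w')\in\mathscr K$.

*Proof.* Both $kv_\chi$ and $L(\chi)^\ge(\lambda)$ are $B$ stable. So in (i) we may take $g=\dot w$, and then $g^{-1}v_\chi$ has weight $w^{-1}\chi$.

In (ii), continuity gives $(F',w)\in\mathscr K$. The condition on $g$ in (i) is closed, so it passes from $B\dot wB$ to $B\dot w'B$. ∎

### 2.4. Saturation Sets

For $\sigma=(F,w)\in\mathscr K$ set
$$Z_\sigma=\bigcup_{gB\in X_w}gV^+(F),\qquad d(\sigma)=\dim Z_\sigma .$$
This is the image in $V$ of a subbundle of $X_w\times V$. Hence it is closed and irreducible, and
$$Z_\sigma=\overline{B.V^+(wF)}.$$
Clearly $\sigma\le\tau$ implies $Z_\sigma\subset Z_\tau$.

For $x\in V$ set $\mathscr K(x)=\{\sigma\in\mathscr K: x\in Z_\sigma\}$. It is upward closed in $\mathscr K$.

### 2.5. Witnesses

Set $M=\bigoplus_{\chi\in\Gamma}L(\chi)$ and $v=(v_\chi)\in M$.

**Definition.** A *witness* for $x\in V$ is a pair $(g,\lambda)\in G\times C$ such that
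$$g^{-1}x\in V^+(\lambda),\qquad g^{-1}v\in M^\ge(\lambda).$$
Its *type* is the pair $(F,w)$ with $\lambda\in F$ and $g\in B\dot wB$.

Multiplying $g$ on the right by an element of $B$ gives a witness of the same type.

**Lemma.** The type of a witness for $x$ lies in $\mathscr K(x)$. Every element of $\mathscr K(x)$ is greater than or equal to such a type.

*Proof.* The first assertion follows from Lemma 2.3(i). Suppose $(F,w)\in\mathscr K(x)$. Then $x\in gV^+(F)$ for some $g\in B\dot w'B$ with $w'\le w$. By both parts of Lemma 2.3, $(g,\lambda)$ is a witness for any $\lambda\in F$. ∎

### 2.6. Covering the Nilfibre

We use two standard facts about a connected reductive group acting on an affine variety, both valid in any characteristic.

First, two disjoint closed stable subsets are separated by an invariant which is $0$ on one and $1$ on the other [MFK, Ch. 1 and its Appendix].

Secondly, suppose that the orbit closure of a point $y$ meets a closed stable subset $H$. Then some one-parameter subgroup $\gamma$ has $\lim_{t\to0}\gamma(t)y\in H$ [K, Thm. 1.4].

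**Proposition.** $\mathscr N=\bigcup_{\sigma\in\mathscr K}Z_\sigma$.

*Proof.* Take $(F,w)\in\mathscr K$, a cocharacter $\lambda\in wF$ and $x\in V^+(\lambda)$. Let $f$ be a homogeneous semi-invariant of positive degree and weight $\chi\in\mathbb N\Gamma$. Then
$$f(\lambda(t)x)=t^{-\langle\chi,\lambda\rangle}f(x)$$
tends to $f(0)=0$ as $t\to0$. The exponent is $\le0$, so $f(x)=0$. Since $\mathscr N$ is closed and $B$ stable, it contains $Z_{(F,w)}$.

Conversely take $x\in\mathscr N$. Let $G\times k^*$ act on $V\oplus M\oplus k$ by
$$(g,t)(x',m,z)=(tgx',gm,t^{-1}z).$$
Set $y=(x,v,1)$ and $H=\{z=0\}$.

An invariant vanishing on $H$ is a sum of terms $z^a\Phi$ with $a>0$. Here $\Phi$ is a $G$ invariant on $V\oplus M$, homogeneous of degree $a$ on $V$ and of some degree $a_\chi$ on each $L(\chi)$. Then $\Phi(\,\cdot\,,v)$ is a semi-invariant of degree $a$ and weight $\sum a_\chi\chi$, so it vanishes at $x$.

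Thus every invariant vanishing on $H$ vanishes at $y$. By the first fact the orbit closure of $y$ meets $H$. By the second, some one-parameter subgroup
$$t\mapsto(g\lambda(t)g^{-1},t^{-c}),\qquad \lambda\in C,$$
drives $y$ into $H$. The last coordinate shows that $c>0$. The other two then show that $(g,\lambda)$ is a witness for $x$. Lemma 2.5 completes the proof. ∎

## 3. Components

### 3.1. Connectedness

The following is the key step.

**Proposition.** For every $x\in\mathscr N$, the set $\mathscr K(x)$ is non-empty and connected.

*Proof.* It is non-empty by Proposition 2.6. By Lemma 2.5 it suffices to connect the types of two witnesses $(g,\lambda)$ and $(g',\lambda')$. Apply the Bruhat decomposition to $g^{-1}g'$, and multiply $g,g'$ on the right by suitable elements of $B$. We may then assume that $g'=g\dot u$ with $u\in W$.

Set
$$\Theta=\{\eta\in E:\ g^{-1}x\in V^+(\eta),\ g^{-1}v\in M^\ge(\eta)\}.$$
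This set is defined by linear inequalities, one for each weight occurring in $g^{-1}x$ or in $g^{-1}v$. So it is convex. It contains $\lambda$ and $u\lambda'$.

Take $\eta\in\Theta$, and $y\in W$ such that $y^{-1}\eta\in C$. Then $(g\dot y,y^{-1}\eta)$ is a witness for $x$. Its type is
$$\sigma(\eta,y)=(F,w_y),$$
where $F$ contains the dominant conjugate of $\eta$ and $g\dot y\in B\dot w_yB$. Let $c(\eta)$ be the connected component of $\mathscr K(x)$ containing this type.

*(a) $c(\eta)$ does not depend on $y$.* The stabilizer of the dominant point $y^{-1}\eta$ is a standard parabolic subgroup $W_F$ of $W$. It fixes $F$ pointwise. Any other choice $y'$ lies in $yW_F$. Since
$$B\dot w_yB\,W_F\subset\bigcup_{z\in W_F}B\dot w_y\dot zB,$$
we obtain $w_{y'}\in w_yW_F$. Let $\bar w$ be the longest element of this coset. Then $\bar wF=w_yF$, so $(F,\bar w)\in\mathscr K$. This element lies above both $\sigma(\eta,y)$ and $\sigma(\eta,y')$. Hence it belongs to $\mathscr K(x)$ and connects them.

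*(b) $c$ is locally constant.* Fix $\eta_0\in\Theta$. If $\eta\in\Theta$ is close enough to $\eta_0$, the face of $\eta$ contains $\eta_0$ in its closure. Choose $y$ with $y^{-1}\eta\in C$. Then $y^{-1}\eta_0\in C$ as well, and $\sigma(\eta_0,y)\le\sigma(\eta,y)$. So $c(\eta)=c(\eta_0)$.

As $\Theta$ is convex, $c$ is constant. The two given types are $\sigma(\lambda,1)$ and $\sigma(u\lambda',u)$, so they are connected. ∎

**Corollary.** For every irreducible closed subset $Y\subset\mathscr N$, the set $\mathscr K(Y)=\{\sigma:Y\subset Z_\sigma\}$ is non-empty and connected.

*Proof.* Choose $x\in Y$ outside the finitely many $Z_\sigma$ which do not contain $Y$. Then $\mathscr K(Y)=\mathscr K(x)$. ∎

### 3.2. The Summit Theorem

Set $\mathscr K_m=\{\sigma\in\mathscr K:d(\sigma)\ge m\}$.

**Definition.** A *summit of height $m$* is a connected component of $\mathscr K_m$ on which $d$ is identically $m$.

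Two components of $\mathscr N$ of dimension $\ge m$ are *$m$-linked* if they are joined by a sequence of components in which consecutive terms meet in dimension $\ge m$.

**Theorem.**

(i) The set $Z_\sigma$ is constant as $\sigma$ runs over a summit. This defines a bijection from the summits onto the components of $\mathscr N$. The height of a summit is the dimension of its component.

(ii) Two components of dimension $\ge m$ are $m$-linked if and only if their summits lie in the same connected component of $\mathscr K_m$.

*Proof.* (i) Let $\Sigma$ be a summit of height $m$. Comparable elements of $\Sigma$ give nested irreducible varieties of the same dimension. So $Z_\sigma$ takes a single value $Z$ on $\Sigma$.

The set $\mathscr K(Z)$ contains $\Sigma$, lies in $\mathscr K_m$, and is connected by Corollary 3.1. Hence $\mathscr K(Z)=\Sigma$. In particular $Z$ determines $\Sigma$. By Proposition 2.6, any component of $\mathscr N$ containing $Z$ is some $Z_\tau$. Then $\tau\in\mathscr K(Z)=\Sigma$, so $Z_\tau=Z$. Thus $Z$ is a component.

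Conversely let $Z$ be a component, of dimension $m$. Then $\mathscr K(Z)=\{\sigma:Z_\sigma=Z\}$, and this set is non-empty and connected. Let $\tau\in\mathscr K_m$ be comparable with one of its elements. Then either $Z_\tau\supset Z$, or $Z_\tau\subset Z$ and $\dim Z_\tau\ge m$. In both cases $Z_\tau=Z$. So $\mathscr K(Z)$ is a summit.

(ii) Suppose that two components contain a common irreducible closed set $Y$ of dimension $\ge m$. Then $\mathscr K(Y)$ is a connected subset of $\mathscr K_m$ containing both summits. This proves "only if".

Conversely let $\sigma_0,\dots,\sigma_s$ be a path in $\mathscr K_m$ from one summit to the other. Choose components $Z_i\supset Z_{\sigma_i}$. Then $Z_i\cap Z_{i+1}$ contains the smaller of $Z_{\sigma_i}$ and $Z_{\sigma_{i+1}}$, so it has dimension $\ge m$. ∎

### 3.3. The Nullcone

Suppose $\Gamma=\emptyset$, so that $\mathscr K=\mathscr F\times W$. Set
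$$d(F)=d(F,w_0)=\dim G.V^+(F),\qquad \mathscr F_m=\{F:d(F)\ge m\}.$$
The map $(F,w)\mapsto(F,w_0)$ preserves the order and moves every element upwards. So the connected components of $\mathscr K_m$ correspond to those of $\mathscr F_m$, with the same maximum of $d$. We obtain

**Corollary.** Theorem 3.2 holds for the nullcone of $G$, with $\mathscr F$ in place of $\mathscr K$ and $G.V^+(F)$ in place of $Z_\sigma$.

The union of the faces in $\mathscr F_m$ is open in $C$, and its topological components correspond to the connected components of $\mathscr F_m$. This gives the formulation in 1.4.

### 3.4. Maximal Subspaces

Retain the hypothesis $\Gamma=\emptyset$. Note that $d(F)\le\dim V^+(F)+|\Delta^+|$, by 2.4.

**Definition.** Call $U=V^+(F)$, with $F\in\mathscr F$, *full* if it is maximal among such subspaces and $d(F)=\dim U+|\Delta^+|$.

**Proposition.** If $U$ is full, then $G.U$ is a component of $\mathscr N$. Distinct full subspaces give distinct components.

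*Proof.* Write $U=V^+(F)$ and $m=d(F)$. Let $F'$ be comparable with $F$. By maximality, either $V^+(F')=U$ or $V^+(F')\subsetneq U$. In the second case $d(F')<m$.

Hence $V^+$ is constantly $U$ on the connected component of $\mathscr F_m$ containing $F$. This connected component is therefore a summit, and it determines $U$. Apply Corollary 3.3. ∎

**Remark.** The same proof applies to *every* maximal $U$ if all non-zero weights of $V$ have multiplicity greater than $|\Delta^+|$. This recovers the stabilization found in [KW] for many copies of a module.

## 4. Dimensions

It remains to compute $d$.

### 4.1. Images of Subbundles

Let $X$ be an irreducible projective variety. Let $\mathcal U\subset X\times V$ be a subbundle of rank $u$, with quotient $\mathcal Q$. Let $Z$ be its image in $V$, and write $\dim Z=u+j_0$.

**Lemma.** The class $c_j(\mathcal Q)\cap[X]$ vanishes for $j>j_0$. For $j=j_0$ it is represented by a non-zero effective cycle.

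*Proof.* The case $u=0$ is trivial. Otherwise let $p:\mathbb P(\mathcal U)\to\mathbb P(V)$ and $q:\mathbb P(\mathcal U)\to X$ be the projections. Let $\xi$ be the pull-back of the hyperplane class. Since $c(\mathcal U)c(\mathcal Q)=1$, the definition of Segre classes [Fu, 3.1, 3.2] gives
$$q_*\big(\xi^{u-1+j}\cap[\mathbb P(\mathcal U)]\big)=c_j(\mathcal Q)\cap[X].$$
The image of $p$ has dimension $u-1+j_0$. If $j>j_0$, then $u-1+j$ general hyperplanes have no common point on it, and the class is zero.

If $j=j_0$, cut successively by $u-1+j_0$ general hyperplanes. Each cut is proper. The result is an effective cycle whose support is a non-empty finite union of fibres of $p$. Since $q$ is injective on each fibre of $p$, its image under $q_*$ is effective and non-zero. ∎

### 4.2. The Formula

For a simple root $\alpha_i$, let $\partial_if=(f-s_if)/\alpha_i$ be the divided difference on $S(E^*)$. Set $\partial_y=\partial_{i_1}\cdots\partial_{i_j}$ for a reduced word $y=s_{i_1}\cdots s_{i_j}$.

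We use the following results of [BGG] and [D]. Consider the homomorphism from $S(E^*)$ to the real Chow ring of $G/B$ which sends a weight $\mu$ to $c_1(G\times^Bk_\mu)$. If $f$ is homogeneous of degree $\ell(y)$, the degree of its image on $X_y$ is $\pm\partial_yf$. Moreover a homogeneous $f$ of degree $j$ is killed by all $\partial_y$ with $\ell(y)=j$ if and only if it lies in the ideal $J$ generated by the $W$ invariants of positive degree.

For $F\in\mathscr F$, let $e_j(F)\in S^j(E^*)$ be the $j$-th elementary symmetric function of the weights of $V/V^+(F)$, taken with multiplicity.

**Theorem.** For $(F,w)\in\mathscr K$,
$$d(F,w)=\dim V^+(F)+\max\{\ell(y):\ y\le w,\ \partial_y\,e_{\ell(y)}(F)\ne0\}.\tag{1}$$
In particular,
$$\dim G.V^+(F)=\dim V^+(F)+\max\{j:\ e_j(F)\notin J\}.\tag{2}$$

*Proof.* Set $u=\dim V^+(F)$ and $\mathcal Q=G\times^B(V/V^+(F))$. Then $c_j(\mathcal Q)$ is the image of $e_j(F)$.

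Suppose $y\le w$ and $\partial_ye_{\ell(y)}(F)\neq0$. By Lemma 4.1 applied to $X_y$,
$$d(F,w)\ge d(F,y)\ge u+\ell(y).$$

Conversely write $d(F,w)=u+j_0$, and let $h$ be an ample class. By Lemma 4.1, the class $c_{j_0}(\mathcal Q)\,h^{\ell(w)-j_0}\cap[X_w]$ has positive degree. Now $X_w$ is paved by Schubert cells. So $h^{\ell(w)-j_0}\cap[X_w]$ is a linear combination of the $[X_y]$ with $y\le w$ and $\ell(y)=j_0$. On one of these, $c_{j_0}(\mathcal Q)$ has non-zero degree.

This proves (1). Taking $\Gamma=\emptyset$ and $w=w_0$ gives (2). ∎

### 4.3. Independence of the Characteristic

Neither $\mathscr K$ nor formula (1) involves $k$. Hence Theorem 3.2 gives

**Corollary.** The indexing set of the components of $\mathscr N$, their dimensions, and the relations of being $m$-linked depend only on the root datum of $G$, the set $\Gamma$ and the formal character of $V$.

### 4.4. Example 1: Ternary Quintics

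Let $G=SL(3)$ and let $V$ be the space of quintics. Up to scale, the non-zero dominant coweights are
$$\lambda=(2,-1+t,-1-t),\qquad 0\le t\le3.$$
Listing the monomials of positive weight and evaluating (2) gives the following table.

| $t$ | $[0,\frac13[$ | $[\frac13,\frac12]$ | $]\frac12,1[$ | $1$ | $]1,\frac53]$ | $]\frac53,2[$ | $[2,3]$ |
|---|---|---|---|---|---|---|---|
| $\dim V^+(\lambda)$ | 10 | 9 | 10 | 9 | 11 | 12 | 11 |
| $d(\lambda)$ | 12 | 12 | 13 | 12 | 14 | 15 | 13 |

There are two summits. So $\mathscr N$ has two components, of dimensions $13$ and $15$. By Theorem 3.2(ii) they meet in dimension $12$.

The first column gives the quintics containing a double line. Its subspace is maximal, but it does not lie on a summit and so gives no component.

## 5. The Number of Components

In this section $k$ has characteristic zero, $G$ is simple and simply connected of rank $r\ge2$, $V=L(\omega)$ and $\Gamma=\emptyset$. Fix a $W$ invariant Euclidean norm. All constants depend only on $G$.

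### 5.1. Two-sided Hyperplanes

Let $X$ be the weight lattice and set $\Lambda=\omega+\mathbb Z\Delta$. There are only finitely many such cosets, so we may regard $\Lambda$ as fixed.

The weights of $V$ are the points of $\Lambda$ in the convex hull of $W\omega$. Since $W$ acts irreducibly on $E^*$, compactness shows that this hull contains the ball of radius $a|\omega|$ about $0$, for some constant $a>0$.

Set $q=2[X:\mathbb Z\Delta]-1$, so that $-q\Lambda\subset\Lambda$. Set $R=a|\omega|/q$. Let $\mathscr A$ be the arrangement of the hyperplanes $\nu^\perp$ with $\nu\in\Lambda$ and $0<|\nu|\le R$. For such $\nu$,

$(*)$ both $\nu$ and $-q\nu$ are weights of $V$.

The directions of the points of $\Lambda$ are dense. So we can fix an open simplicial cone $\Omega$, bounded by hyperplanes $\nu^\perp$ with $\nu\in\Lambda$, such that $\overline\Omega\setminus\{0\}$ lies in the interior of $C$. For $|\omega|$ large these hyperplanes belong to $\mathscr A$. Then every chamber of $\mathscr A$ which meets $\Omega$ is contained in it.

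### 5.2. Transversality

Let $f_\alpha$ be a root vector of weight $-\alpha$, for $\alpha\in\Delta^+$.

**Lemma.** For $|\omega|$ large and all $\lambda\in\Omega$, one has $\dim G.V^+(\lambda)=\dim V^+(\lambda)+|\Delta^+|$.

*Proof.* Normalize $|\lambda|=1$. The numbers $\langle\alpha,\lambda\rangle$, $\alpha\in\Delta^+$, are bounded below by a positive constant. Start from a point of $\Lambda$ near a given point of $\lambda^\perp$ and move along its $\alpha$-string. Within a bounded distance we reach $\nu_\alpha\in\Lambda$ with
$$\langle\nu_\alpha,\lambda\rangle>0\ge\langle\nu_\alpha-\alpha,\lambda\rangle .$$
Since $\lambda^\perp\neq0$, we may choose the $\nu_\alpha$ of bounded norm and with mutual distances exceeding twice the length of any root.

For $|\omega|$ large, $\nu_\alpha$ and $\nu_\alpha-\alpha$ are weights. By $\mathfrak{sl}(2)$ theory there is then $x_\alpha\in V_{\nu_\alpha}$ with $f_\alpha x_\alpha\ne0$.

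Set $x=\sum x_\alpha\in V^+(\lambda)$. The component of weight $\nu_\alpha-\alpha$ in $\sum_\beta c_\beta f_\beta x$ is $c_\alpha f_\alpha x_\alpha$. So the $f_\beta x$ are linearly independent modulo $V^+(\lambda)$. Thus the differential of $G\times V^+(\lambda)\to V$ at $(1,x)$ has rank at least $\dim V^+(\lambda)+|\Delta^+|$. The opposite inequality was noted in 3.4. ∎

### 5.3. Counting Chambers

**Lemma.** For $|\omega|$ large, $\Omega$ contains at least $cR^{r(r-1)}$ chambers of $\mathscr A$, for some constant $c>0$.

*Proof.* We first count lines of the arrangement. Fix $\lambda_0\in\Omega$, and a basis $u_1,\dots,u_{r-1}$ of $\lambda_0^\perp$ with $|u_i|=\frac12$. Fix a small $\delta>0$. Consider the tuples
$$(\nu_1,\dots,\nu_{r-1})\in\Lambda^{r-1},\qquad |\nu_i-Ru_i|\le\delta R .$$
There are at least $c_1R^{r(r-1)}$ of them, with $c_1>0$. Each spans a hyperplane $H\subset E^*$, and the line $H^\perp=\bigcap\nu_i^\perp$ meets $\Omega$.

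Let $D(H)$ be the covolume of $X\cap H$ in $H$. This lattice has a fundamental domain inside the parallelepiped spanned by the $\nu_i$, which has diameter $O(R)$. So it has $O(R^{r-1}/D(H))$ points of norm $\le R$. Hence the number of tuples spanning $H$ is
$$O\big((R^{r-1}/D(H))^{r-1}\big).\tag{3}$$

Now $D(H)$ is proportional to the length of a primitive normal vector of $H$ in the dual lattice. So there are $O(s^r)$ hyperplanes with $D(H)\le s$. Summing (3) over dyadic ranges, the number of tuples with $D(H)\le\varepsilon R^{r-1}$ is
$$O\Big(\sum_{j\ge0}(2^{-j}\varepsilon R^{r-1})^r\,(2^{j+1}/\varepsilon)^{r-1}\Big)=O(\varepsilon R^{r(r-1)}).$$
Fix $\varepsilon$ so small that this accounts for at most half the tuples. By (3), each remaining $H$ is spanned by a bounded number of tuples. So at least $cR^{r(r-1)}$ lines of $\mathscr A$ meet $\Omega$.

Cut $\Omega$ by an affine hyperplane so as to obtain a simplex. These lines become vertices of the induced arrangement. Choose an affine function $\varphi$ which is non-constant on every line of the induced arrangement.

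At a vertex $p$, choose $r-1$ independent hyperplanes through $p$. On one of the closed orthants they bound, $\varphi$ has its unique minimum at $p$. The same holds on the closure of any chamber in this orthant adjacent to $p$. Thus distinct vertices give distinct chambers. ∎

### 5.4. The Order of Growth

**Theorem.** There are constants $c',c''>0$, depending only on $G$, with the following property. For every dominant $\omega\neq0$, the number of components of the nullcone of $L(\omega)$ lies between
$$c'\,|\omega|^{r(r-1)}\quad\text{and}\quad c''\,|\omega|^{r(r-1)}.$$

*Proof.* There are $O(|\omega|^r)$ distinct weights. Their hyperplanes therefore cut $E$ into $O(|\omega|^{r(r-1)})$ chambers. Every component is $G.V^+(\lambda)$ for $\lambda$ in one of these. This gives the upper bound.

For the lower bound we may assume $|\omega|$ large. In each chamber $A\subset\Omega$ of $\mathscr A$, choose $\lambda$ with $\dim V^+(\lambda)$ maximal, and set $U_A=V^+(\lambda)$.

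By 5.1$(*)$, the subspace $U_A$ determines the side of each hyperplane of $\mathscr A$ on which $A$ lies. Likewise $V^+(\lambda')\supset U_A$ forces $\lambda'\in A$. So the $U_A$ are distinct and maximal. By Lemma 5.2 they are full. By Proposition 3.4 they give distinct components, and Lemma 5.3 counts them. ∎

In particular, a simple group of rank at least two has only finitely many simple modules with an irreducible nullcone. Taking $G=SL(n)$ and $V=S^e(k^n)$ gives the order $e^{(n-1)(n-2)}$ stated in 1.4.

## 6. Qubits

Take $G=SL(2)^n$ and $V=(k^2)^{\otimes n}$ with $n\ge3$, and $\Gamma=\emptyset$. The cases $n=3,4$ are treated in [KW].

### 6.1. Majority Games

The module $V$ has a basis $e_S$ indexed by the subsets $S\subset\{1,\dots,n\}$. The $i$-th lowering operator $f_i$ sends $e_S$ to $e_{S\setminus i}$ if $i\in S$, and to zero otherwise.

Identify $C$ with $\mathbb R_{\ge0}^n$, and write $\lambda(S)=\sum_{i\in S}\lambda_i$. The weight of $e_S$ takes the value $\lambda(S)-\lambda(S^c)$ on $\lambda$. If this is never zero, call
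$$\mathscr W=\{S:\lambda(S)>\lambda(S^c)\}$$
a *game*, and set $U_{\mathscr W}=V^+(\lambda)$. These subspaces all have dimension $2^{n-1}$, and they are exactly the maximal $V^+(F)$.

A *swing* for $i$ is a pair $S\setminus i\notin\mathscr W$, $S\in\mathscr W$. Call $i$ a *dummy* if it has no swing.

**Lemma.** If $\mathscr W$ has no dummy, then $U_{\mathscr W}$ is full.

*Proof.* By Theorem 4.2 we may assume that $k$ has characteristic zero. As in 5.2, it suffices to find $x\in U_{\mathscr W}$ with the $f_ix$ independent modulo $U_{\mathscr W}$.

Renumber so that $\lambda_n$ is least, and take a swing $(S\setminus n,S)$. Set $S'=S^c\cup\{n\}$. Then $(S'\setminus n,S')$ is also a swing. As $\lambda_n$ is least, removing any element from $S$ or from $S'$ gives a set outside $\mathscr W$.

Take $x=e_S+e_{S'}$. Then $f_ix$ is $e_{S\setminus i}$ or $e_{S'\setminus i}$ for $i<n$, while $f_nx=e_{S\setminus n}+e_{S'\setminus n}$. Since $S\cap S'=\{n\}$, these vectors involve distinct basis elements unless $|S|=|S'|=2$.

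In that case $n=3$ and no singleton lies in $\mathscr W$. Then $x=e_{\{1,2\}}+e_{\{1,3\}}+e_{\{2,3\}}$ has the required property. ∎

### 6.2. Removing Dummies

**Lemma.** Suppose that $\mathscr W$ has a dummy. Then there is a game $\mathscr W'$ without dummies such that, for each dummy $a$ of $\mathscr W$, the $a$-th factor $SL(2)$ moves $U_{\mathscr W}\cap U_{\mathscr W'}$ onto a dense subset of $U_{\mathscr W}$.

*Proof.* Let $D$ be the set of dummies and $I$ its complement. We may take $\lambda$ to be zero on $D$. After a small perturbation on $I$, the numbers $\lambda(S)-\lambda(I\setminus S)$, for $S\subset I$, are distinct. Let $S_0$ give the least positive one, say $\delta$.

Now give the dummies equal weights, with sum slightly larger than $\delta$. The resulting game $\mathscr W'$ is obtained from $\mathscr W$ by replacing $S_0$ by $S_0^c$.

Each $a\in D$ has the swing $(S_0,S_0\cup\{a\})$ in $\mathscr W'$. Each $i\in I$ has at least four swings in $\mathscr W$. Indeed, if $|I|\geq 2$, its swings inside $I$ are paired off by complementation, and any subset of $D$ may be added to them. If $|I|=1$, then $|D|\ge2$. At most two of these swings are destroyed in passing to $\mathscr W'$. So $\mathscr W'$ has no dummy.

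Finally, $U_{\mathscr W}$ is stable under the $a$-th factor. Its hyperplane $U_{\mathscr W}\cap U_{\mathscr W'}$ is not, since $f_ae_{S_0\cup\{a\}}=e_{S_0}$. The saturation of this hyperplane is irreducible, so it is dense in $U_{\mathscr W}$. ∎

### 6.3. The Components

By Lemma 6.2, the sets $G.U_{\mathscr W}$ for games without dummies already cover $\mathscr N$. Lemma 6.1 and Proposition 3.4 then give

**Theorem.** For $n\ge3$, the map $\mathscr W\mapsto G.U_{\mathscr W}$ is a bijection from the games without dummies onto the components of the nullcone of $n$ qubits. Every component has dimension $2^{n-1}+n$.

**Example 2.** For $n=5$ the games without dummies are given by the permutations of
$$(1,1,1,1,1),\quad(3,1,1,1,1),\quad(2,2,1,1,1),\quad(3,2,2,1,1).$$
So there are $1+5+10+30=46$ components.

## 7. Adjoint Action in All Types

### 7.1. Nice Parabolic Subgroups

Let $k$ have characteristic zero and let $G$ be simple. Let $P\supset B$ be parabolic, with standard Levi factor $L$ and unipotent radical $M_P$. It defines a grading of $\mathfrak g=\operatorname{Lie}G$, in which the nilradical is $\mathfrak m=\bigoplus_{i\ge1}\mathfrak g_i$. Set $\mathfrak m_2=\bigoplus_{i\ge2}\mathfrak g_i$.

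Following Baur and Wallach [BW], call $P$ *nice* if $[\mathfrak p,x]=\mathfrak m$ for some $x\in\mathfrak g_1$. They classify these subgroups in all types. The parabolic subgroup attached to any even nilpotent element is nice.

**Theorem.** Let $P$ be nice, and let $\mathscr N$ be the nilfibre for $P'$ acting on $\mathfrak m$. Then the components of $\mathscr N$ are in bijection with the summits for the derived group $L'$ acting on $\mathfrak g_1$. The summit containing a face $F$ gives the component
$$P.\big(\mathfrak g_1^+(F)\oplus\mathfrak m_2\big),$$
whose dimension is $d(F)+\dim\mathfrak m_2$, with $d(F)$ given by (2).

*Proof.* The $x\in\mathfrak g_1$ with $[\mathfrak p,x]=\mathfrak m$ form a dense open subset. For these, the grading gives $[\mathfrak m,x]=\mathfrak m_2$. Thus $M_P.x$ is open in $x+\mathfrak m_2$.

Hence every $M_P$ invariant on $\mathfrak m$ factors through $\mathfrak m/\mathfrak m_2=\mathfrak g_1$, on which $M_P$ acts trivially. Since $P'=L'M_P$, we obtain $k[\mathfrak m]^{P'}=k[\mathfrak g_1]^{L'}$. So $\mathscr N$ is the product of $\mathfrak m_2$ with the nullcone of $L'$ in $\mathfrak g_1$. Apply Corollary 3.3, noting that the centre of $L$ preserves $\mathfrak g_1^+(F)$. ∎

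### 7.2. Example 3: Type $E_6$

Let $L$ have simple roots $\alpha_2,\alpha_3,\alpha_5$ in the Bourbaki numbering. Then $P$ is nice [BW]. The group $L'$ is of type $SL(2)^3$, and
$$\mathfrak g_1=(k^2)^{\otimes3}\oplus k^2\oplus k^2,$$
where the last two summands belong to the second and third factors.

A maximal subspace is the sum of some $U_{\mathscr W}$ with the two highest weight lines. There are four games: simple majority and three dictatorships.

Suppose that $1$ is not a dummy. Choose $x$ in the subspace involving both highest weight lines, with $f_1x$ outside the subspace. Then $f_1x,f_2x,f_3x$ are independent modulo the subspace, so it is full.

In the other two cases, Lemma 6.2 with $a=1$ places the subspace inside the component given by simple majority. So $\mathscr N$ has exactly two components, both of codimension $3$ in $\mathfrak m$.

## 8. Index of Notation

- 2.1. $E,\ C,\ X_w,\ M^+(\lambda),\ M^\ge(\lambda),\ L(\chi),\ v_\chi$.
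- 2.2. $\Gamma,\ \mathscr N$.
- 2.3. $\mathscr F,\ V^+(F),\ \mathscr K$.
- 2.4. $Z_\sigma,\ d,\ \mathscr K(x)$.
- 2.5. Witness, type.
- 3.2. $\mathscr K_m$, summit, $m$-linked.
- 3.4. Full subspace.
- 4.2. $\partial_y,\ e_j(F),\ J$.
- 5.1. $\Lambda,\ \mathscr A,\ \Omega$.
- 6.1. $\mathscr W,\ U_{\mathscr W}$, swing, dummy.
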